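\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wW}{\widetilde W}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}

\title[Invariant multilinear operators on contact superstrings]{Invariant multilinear differential operators on contact superstrings: all tensor fields, all weights}
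\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lie superalgebra $\osp(n|2)$ acts by contact vector fields on the superline of dimension $1|n$. For every $n\ge2$ and every $r$ we give a closed formula for the dimension of the space of invariant $r$-linear differential operators between arbitrary irreducible tensor fields. The formula holds for all complex weights, including the resonant ones. The proof computes the obstructions to invariance by the Duflo--Serganova functor and Bott's theorem on a quadric. For bilinear operators on densities (Gordan--Rankin--Cohen brackets) and $n\ge3$ we give explicit bases in all orders and for all weights. We also count the multilinear operators on densities invariant under $D(2,1;\alpha)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and what was known}
Veblen's problem asks for the invariant differential operators $T_1\otimes\dots\otimes T_r\to T$ between spaces of tensor fields. We study its projective version on the contact superstring $\C^{1|n}$, where the symmetry algebra is $\g=\osp(n|2)$. For $n=0$ the basic examples are the Bol operators and the Gordan--Rankin--Cohen (GRC) brackets.

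The dimension of the space of operators was known for all $r$ and all weights when $n\le 1$. In these cases every irreducible tensor field is a density. For $n=0$ the result is due to Kobayashi and Pevzner \cite{KP} when $r=2$, and to Arnal and Ben Ammar in general (see \cite{Mt}). For $n=1$ the brackets were found in \cite{GT,CMZ,GO}, and the general count is a recent theorem of Mtaouaa \cite{Mt}.

For larger $n$ the following was known.
\begin{itemize}
\item For $r=1$, the operators between densities are classified in \cite{BaL,BLS}. The structure of a single generalized Verma module and of its finite-dimensional quotients is determined in \cite{SZ,Cou}.
\item For $r=2$ and densities, the cases $n\le3$ are treated in \cite{BLO}. Bouarroudj, Leites, Lozhechnyk and Shchepochkina \cite{BLLS} correct and extend these results. They compute the brackets of order at most $4$, $7$, $4$ for $n=4$, $5$, $6$, respectively. They list as open problems the higher orders and a closed formula for $n=4,5$, and the resonant weights for $n=3,4,5$.
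\end{itemize}
For ordinary parabolic geometries, bilinear operators on general tensor fields are studied in \cite{Kr}, away from a set of excluded weights.

We determine the dimension for all $n\ge2$, all $r$, all tensor fields and all weights. Until Section~\ref{s:var} we assume $n\ge3$. We write $\N=\{0,1,2,\dots\}$ and $m=\lfloor n/2\rfloor$.

\subsection{Notation}
We have $\g=\g_{-2}\oplus\dots\oplus\g_2$, where $\fl:=\g_0=\C h\oplus\so(n)$, $\g_{\pm1}\cong E:=\C^n$, and $\dim\g_{\pm2}=1$. Put $\fn=\g_{>0}$ and $\g_-=\g_{<0}$. Eigenvalues of the grading element $h$ are called \emph{degrees}.

A \emph{weight} is a pair $\lambda=(l,V)$, where $l\in\C$ and $V$ is an irreducible finite-dimensional $\so(n)$-module. Let $(\mu_1,\dots,\mu_m)$ be the highest weight of $V$, and let $\len V$ be the number of nonzero $\mu_i$. Let $h$ act on $V$ by $l$, and put
\[
M(\lambda)=U(\g)\otimes_{U(\fl\oplus\fn)}V,\qquad
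\lambda'=(n-2-l,V),\qquad \lambda^\dagger=(n-2-l,V^*),\qquad \one=(0,\C).
\]
The graded dual $T(\lambda)=M(\lambda)^*\cong\C[t,\theta_1,\dots,\theta_n]\otimes V^*$ is the space of \emph{tensor fields} of type $\lambda$. The module $T(l,\C)$ is the space of densities $\mathcal F_{-l}$ of \cite{BLLS}, and $T(\one^\dagger)$ is the space of Berezin volume forms. Let
\[
I(\lambda_0,\dots,\lambda_r)=\dim\bigl\{\text{$\g$-invariant differential operators }
T(\lambda_1)\otimes\dots\otimes T(\lambda_r)\to T(\lambda_0^\dagger)\bigr\}.
\]
Both even and odd operators are counted. They have order $k=l_0+\dots+l_r-(n-2)$, where $\partial_t$ has order $2$.

Call $\lambda$ \emph{atypical} if, for some $1\le i\le m$,
\begin{equation}\label{atyp}
l=i-1-\mu_i\qquad\text{or}\qquad l=n-1-i+\mu_i .
\end{equation}
Put $j(\lambda)=-\mu_i$ in the first case and $j(\lambda)=\mu_i$ in the second. Let $W(\lambda)$ be the irreducible $\so(n-2)$-module with highest weight
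\begin{equation}\label{W}
(\mu_1+1,\dots,\mu_{i-1}+1,\mu_{i+1},\dots,\mu_m).
\end{equation}
Here the sign of the last coordinate is reversed if $n$ is even and we are in the first case. The cases in \eqref{atyp} overlap only when $n=2m$, $\mu_m=0$ and $l=m-1$. Then $j(\lambda)=0$, and $W(\lambda)$ is the sum of the two modules. For all other (\emph{typical}) weights put $W(\lambda)=0$. Note that $j(\lambda^\dagger)=-j(\lambda)$ and $W(\lambda^\dagger)=W(\lambda)^*$.

Call $\lambda$ \emph{dominant} if $l\in\Z$ and $l\ge\len V$. A dominant weight is \emph{small} if $l+\len V\le n-2$, that is, if $\lambda^\dagger$ is also dominant. Otherwise it is \emph{large}. By \eqref{atyp}, the small weights are exactly the atypical weights with $j=0$, and a large atypical weight has $j\ge1$.

For small $\lambda$, add a first column of length $l$ to the Young diagram $\mu$. The first two columns of the new diagram have at most $n-2$ boxes in total, so it labels an irreducible $O(n-2)$-module $\wW(\lambda)$. This is a bijection between small weights and irreducible $O(n-2)$-modules. The restriction of $\wW(\lambda)$ to $\so(n-2)$ is $W(\lambda)$, and $\wW(\one^\dagger)=\det$.

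Characters are series $\ch N=\sum_sN_sq^s$ with coefficients in the representation ring of $\so(n)$. For such a series $F$, let $\langle F\rangle$ be the multiplicity of the trivial module in the coefficient of $q^{n-2}$. Put
\[
[\lambda]=q^lV,\qquad \mathsf U=\ch U(\g_-)=(1-q^{-2})^{-1}\sum_i q^{-i}\Lambda^iE .
\]
For dominant $\lambda$ put
\begin{equation}\label{P}
P_\lambda=[\lambda]-[\lambda']\quad(\lambda\text{ large}),\qquad
P_\lambda=[\lambda]+\sum_\nu(-1)^{j(\nu)}[\nu]\quad(\lambda\text{ small}).
\end{equation}
The sum is over the atypical $\nu$ with $j(\nu)\in\Z_{<0}$ and $W(\nu)\subset W(\lambda)$.

\subsection{Results}

\begin{thm}\label{A}
For all $n\ge3$, $r\ge1$ and all weights $\lambda_0,\dots,\lambda_r$,
\[
I(\lambda_0,\dots,\lambda_r)=g+c\binom{r-1}{d-1}+p ,
\]
where the three terms are as follows.
\begin{enumerate}
\item $g=\bigl\langle[\lambda_0]\cdots[\lambda_r]\,\mathsf U^{r-1}\bigr\rangle$.
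\item $c=\dim\bigl(W(\lambda_0)\otimes\dots\otimes W(\lambda_r)\bigr)^{\so(n-2)}$ and $d=\sum_i j(\lambda_i)$. The middle term is zero unless all $\lambda_i$ are atypical and $d\in\{1,\dots,r\}$.
\item $p=0$ unless all $\lambda_i$ are dominant. If they are, and $b$ of them are large, then
\[
2p=\delta-\bigl\langle P_{\lambda_0}\cdots P_{\lambda_r}\mathsf U^{r-1}\bigr\rangle,\qquad
\delta=\begin{cases}
0,&b\ge2,\\
(-1)^dc,&b=1,\\
\dim\Hom_{O(n-2)}\bigl(\det,\bigotimes_i\wW(\lambda_i)\bigr),&b=0.
\end{cases}
\]
Here $(-1)^dc$ means $0$ if some $\lambda_i$ is typical.
\end{enumerate}
\end{thm}

The term $g$ is the generic dimension. In particular $I=g$ as soon as one weight is neither atypical nor dominant.

The middle term is modelled on the exterior differential. For example, take $r$ functions as arguments and the horizontal $d$-forms $T(-d,S^d_0E)$ as target, where $d\ge1$ and $S^d_0E$ is the traceless symmetric power. Then $I=\binom{r-1}{d}+\binom{r-1}{d-1}=\binom rd$: one chooses the $d$ functions to be differentiated. The term $p$ is modelled on the Bol operators. For $r=1$ it gives one operator $T(\lambda)\to T(\lambda')$ for each large $\lambda$.

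Theorem~\ref{A} is a dimension formula. For the GRC brackets we also give bases. Let $D_i=\partial_{\theta_i}+\theta_i\partial_t$. A prime or a double prime means that an operator acts on the first or the second argument, with the sign rule. Define $\Omega_s$ and $\Theta_s$, for $0\le s\le n$, by
\[
\prod_{i=1}^n(1+yD_i'D_i'')=\sum_sy^s\Omega_s,\qquad
(yD_1'+D_1'')\cdots(yD_n'+D_n'')=\sum_sy^s\Theta_s .
\]
Put $\partial^{(a,b)}=(\partial_t')^a(\partial_t'')^b/(a!\,b!)$ and $z^{\underline a}=z(z-1)\cdots(z-a+1)$. Put $\gamma_{a,b}=(-1)^bz_2^{\underline a}z_1^{\underline b}$ and
\[
J^+_\kappa=\sum_{a+b+s=\kappa}\gamma_{a,b}\,\partial^{(a,b)}\Omega_s,\qquad
J^-_\kappa=\sum_{a+b=\kappa-n}\ \sum_{s=0}^n\gamma_{a+s,\,b+n-s}\,\partial^{(a,b)}\Theta_s .
\]

\begin{thm}\label{B}
Let $n\ge3$ and $l_0+l_1+l_2=k+n-2$. The space of invariant operators $\mathcal F_{-l_1}\otimes\mathcal F_{-l_2}\to\mathcal F_{k-l_1-l_2}$ is a direct sum $\mathcal I^+\oplus\mathcal I^-$. Here $\mathcal I^+\neq0$ if and only if $k=2\kappa$ with $\kappa\in\N$, and $\mathcal I^-\ne0$ if and only if $k=2\kappa-n$ with $\kappa\in n+\N$. In each case put $z_i=\kappa-1-l_i$.

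If $(z_0,z_1,z_2)\notin\N^3$, then $\mathcal I^\pm=\C J^\pm_\kappa$. If $(z_0,z_1,z_2)\in\N^3$, then $J^\pm_\kappa=0$, and $\partial J^\pm_\kappa/\partial z_1$, $\partial J^\pm_\kappa/\partial z_2$ form a basis of $\mathcal I^\pm$.
\end{thm}

For $n=k=3$ this gives the six resonant pairs found by computer in \cite{BLLS}. For $n=k=5$ it gives the ratio of extreme coefficients found there. In Section~\ref{s:var} we extend Theorem~\ref{A} to $n=2$ and, for densities, to the family $D(2,1;\alpha)\subset\mathfrak k(1|4)$.

\subsection{Method}
The operators form the group $H^0(\fn,\cdot)$ of a tensor product of generalized Verma modules, and $g$ is an Euler characteristic. We show that the higher cohomology is given by the Duflo--Serganova functor, up to a term that depends only on finite-dimensional quotients. This functor commutes with tensor products, so the tensor product never has to be decomposed.

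The complex on the quadric that we use is the Koszul duality complex of \cite{Kap}; see \cite{GHSS,ENSW} for its role in supersymmetry. The use of Brauer diagrams together with the Duflo--Serganova functor is in the spirit of \cite{CH}. Differentiating a vanishing bracket with respect to the weights is an idea of \cite{KP}.

\section{Preliminaries}

Realize $\g$ on $\V=\C\epsilon_+\oplus E\oplus\C\epsilon_-$, with $E$ even of degree $0$ and $\epsilon_\pm$ odd of degree $\pm1$. For $v\in E$ define $S_v\in\g_1$ and $D_v\in\g_{-1}$ by
\[
S_v\colon\ \epsilon_-\mapsto-v,\ \ w\mapsto(v,w)\epsilon_+,\ \ \epsilon_+\mapsto0;\qquad
D_v\colon\ \epsilon_+\mapsto v,\ \ w\mapsto(v,w)\epsilon_-,\ \ \epsilon_-\mapsto0 .
\]
Let $e,h,f$ be the standard $\mathfrak{sl}_2$-triple, and put $A_{vw}(y)=(v,y)w-(w,y)v$. Then
\begin{equation}\label{rel}
D_v^2=(v,v)f,\quad S_v^2=-(v,v)e,\quad [S_v,f]=-D_v,\quad [S_v,D_w]=(v,w)h+A_{vw}.
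\end{equation}
On finite-dimensional modules we take the parity to be the degree modulo $2$.

Fix isotropic $u,u'\in E$ with $(u,u')=1$, and let $E'\cong\C^{n-2}$ be their orthogonal complement. Let $H=-A_{uu'}$, which acts on $u,E',u'$ by $1,0,-1$. Let $\fu=\{A_{uw}:w\in E'\}$. The stabilizer of $\C u$ in $\so(n)$ is $(\C H\oplus\so(E'))\ltimes\fu$. Let $Q\subset\mathbb P(E)$ be the quadric of isotropic lines.

The element $x=S_u$ satisfies $x^2=0$. The \emph{Duflo--Serganova functor} is $\DS(N)=\ker x/xN$. This is the cohomology of the complex $\cdots\to N_s\to N_{s+1}\to\cdots$, so it is a graded $\so(E')$-module. It commutes with tensor products and duals, and it has long exact sequences. The subalgebra
\begin{equation}\label{a}
\mathfrak a=[x,\g_{-1}]=\C(h-H)\ltimes\fu
\end{equation}
acts on $\DS(N)$ by zero.

We use the following known facts.

\smallskip\noindent
\textbf{(F1) Duality} \cite{GLS,BLS}. Transposition gives
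\[
I(\lambda_0,\dots,\lambda_r)=\dim\Hom_\g\bigl(M(\lambda_0^\dagger),M(\lambda_1)\otimes\dots\otimes M(\lambda_r)\bigr).
\]
This number is symmetric in all $r+1$ weights. Indeed, pairing an operator with $T(\lambda_0)$ gives an $(r+1)$-linear volume form. Modulo total derivatives, any chosen argument can be freed of derivatives in exactly one way.

\smallskip\noindent
\textbf{(F2) Kac's criterion} \cite{Kac}. The maximal finite-dimensional quotient $K(\lambda)$ of $M(\lambda)$ is nonzero if and only if $\lambda$ is dominant.

\smallskip\noindent
\textbf{(F3) Kostant's theorem} \cite{Kos}. For each $1\le i\le m$, the $(\C H\oplus\so(E'))$-module $H_*(\fu,V)$ has one constituent in $H_{i-1}$ with $H=i-1-\mu_i$, and one in $H_{n-1-i}$ with $H=n-1-i+\mu_i$. Their highest weights are given by \eqref{W}, with the sign convention stated there. There are no other constituents. Thus the eigenspace $H=l$ of $H_*(\fu,V)$ is $W(\lambda)$, and it lies in the single homological degree $l-j(\lambda)$.

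\smallskip\noindent
\textbf{(F4) Bott's theorem} \cite{Bott}. Let $\mathcal B$ be a homogeneous bundle on $Q$, and suppose that $\fu$ acts trivially on its fibre $B$ at $\C u$. Then, naturally in $B$,
\[
\Hom_{\so(n)}(V,H^i(Q,\mathcal B))=\Hom_{\C H\oplus\so(E')}(H_i(\fu,V),B).
\]

\smallskip\noindent
\textbf{(F5) Projectivity.} The category of finite-dimensional $\g$-modules has enough injectives, and they coincide with the projectives \cite{BKN}. A module is projective if and only if every nonzero odd element of square zero acts on it with zero cohomology (\cite[\S10]{GHSS}, \cite[Theorem~27]{SV}). By \eqref{rel}, these elements are the tensors $v\otimes\xi\in E\otimes\C^2$ with $v$ isotropic, so they are all conjugate to $x$. Hence $Y$ is projective if and only if $\DS(Y)=0$.

\smallskip
The Weyl element $\sigma\in SL_2$ reverses the grading of $\g$, and it acts on every finite-dimensional module $Y$. Hence $Y_s\cong Y_{-s}$ as $\so(n)$-modules. In particular $K(\one)=\C$. Since $\sigma$ exchanges $\fn$ and $\g_-$, for dominant $\lambda=(l,V)$ we have
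\begin{equation}\label{coinv}
K(\lambda)/\fn K(\lambda)\cong V,\quad\text{in degree }-l .
\end{equation}

\section{The Duflo--Serganova cohomology of Verma modules}

\begin{lem}\label{verma}
If $\lambda$ is typical, then $\DS(M(\lambda))=0$. Otherwise $\DS(M(\lambda))$ consists of two copies of $W(\lambda)$, in degrees $j(\lambda)$ and $j(\lambda)-1$.
\end{lem}

\begin{proof}
Write $M=M(\lambda)$. The space $\mathfrak i=\C f\oplus\C D_u$ is an abelian ideal of $\g_-$, with $[x,f]=-D_u$ and $[x,D_u]=0$. So $x$ preserves the filtration $\mathfrak i^sM$, which is finite in each degree. By the PBW theorem its graded pieces are the complexes $S^s(\mathfrak i)\otimes M/\mathfrak iM$. For $s\ge1$ the complex $S^s(\mathfrak i)=\C f^s\oplus\C f^{s-1}D_u$ is acyclic. Hence $\DS(M)$ is the cohomology of $M/\mathfrak iM=\Lambda(E/\C u)\otimes V$.

The map $w\mapsto a_w=[x,D_w]$ identifies $E/\C u$ with $\mathfrak a$. It is $\mathfrak a$-equivariant because $[x,\mathfrak a]=0$. For $v\in V$ we have
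\begin{equation}\label{CE}
xD_{w_1}\cdots D_{w_s}v=\sum_i(-1)^{i-1}D_{w_1}\cdots D_{w_{i-1}}\,a_{w_i}\,D_{w_{i+1}}\cdots D_{w_s}v .
\end{equation}
This is the Chevalley--Eilenberg differential, so $\DS(M)_{l-s}=H_s(\mathfrak a,V)$. The element $h-H$ acts semisimply. The Hochschild--Serre sequence of the ideal $\fu\subset\mathfrak a$ therefore gives $H_s(\mathfrak a,V)\cong Z_s\oplus Z_{s-1}$, where $Z_s$ is the eigenspace $H=l$ of $H_s(\fu,V)$. Now apply (F3).
\end{proof}

\section{The basic exact sequence}

Let $N$ be a $\g$-module which is the direct sum of finite-dimensional $h$-eigenspaces $N_s$, with $s\in s_0-\N$. For a weight $\nu=(l,V)$ put
\begin{align*}
H^i_\nu(N)&=\Hom_{\so(n)}\bigl(V,H^i(\fn,N)_l\bigr),\\
\hH^i_\nu(N)&=\Hom_{\so(n-2)}\bigl(W(\nu),\DS(N)_{j(\nu)+i}\bigr),\qquad i\in\Z,\\
C_\nu(N)&=\Hom_{\so(n)}\bigl(V,(N/\fn N)_{l+2-n}\bigr).
\end{align*}
For typical $\nu$ we set $\hH^i_\nu=0$. Let $\chi_\nu(N)=\sum_i(-1)^i\dim H^i_\nu(N)$, and define $\widehat\chi_\nu(N)$ in the same way from $\hH^i_\nu$. Frobenius reciprocity gives
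\begin{equation}\label{frob}
H^0_\nu(N)=\Hom_\g(M(\nu),N),\qquad C_\nu(N)^*=\Hom_\g(M(\nu^\dagger),N^*).
\end{equation}

\begin{prop}\label{exact}
\begin{enumerate}
\item[(a)] $H^i_\nu(N)\cong\hH^i_\nu(N)$ for $i\ge2$, and there is an exact sequence, natural in $N$,
\[
H^0_\nu(N)\to\hH^0_\nu(N)\to C_\nu(N)\to H^1_\nu(N)\to\hH^1_\nu(N)\to0 .
\]
\item[(b)] $\sum_\nu\chi_\nu(N)[\nu]=\mathsf U^{-1}\ch N$.
\item[(c)] If $\dim N<\infty$, then $\chi_\nu(N)+\chi_{\nu'}(N)=\widehat\chi_\nu(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R=\bigoplus R_s$ be the homogeneous coordinate ring of $Q$. The modules $R_s\cong S^s_0E$ are irreducible and self-dual. Since $R_s=S^sE-S^{s-2}E$,
\begin{equation}\label{Uinv}
\mathsf U^{-1}=\sum_{s\ge0}(-1)^sq^{-s}R_s .
\end{equation}
The cochain algebra of $\fn$ is the Koszul complex of the quadratic form in $\C[E]$, so it maps quasi-isomorphically onto $R$. Filter the cochains with values in $N$ by the degree in $N$. This filtration is finite on each $h$-eigenspace. It shows that $H^*(\fn,N)_l$ is computed by the complex $(N_{l+s}\otimes R_s)_{s\ge0}$, with differential $(d\varphi)(v)=S_v\varphi(v)$. This proves (b).

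The same formula defines a complex of homogeneous bundles $\mathcal C^s=N_{l+s}\otimes\mathcal O_Q(s)$, $s\in\Z$. We compute its hypercohomology $\mathbb H^*$ with a finite affine cover, so that both spectral sequences converge.

By homogeneity the differentials of $\mathcal C$ have constant rank. So the $s$-th cohomology sheaf $\mathcal H^s$ is the homogeneous bundle with fibre $\DS(N)_{l+s}\otimes(\C u)^{\otimes(-s)}$. By \eqref{a}, $\fu$ acts on this fibre by zero and $H$ acts by $(l+s)-s=l$. By (F3) and (F4), the space $\Hom_{\so(n)}(V,H^i(Q,\mathcal H^s))$ vanishes unless $\nu$ is atypical and $i=l-j(\nu)$. In that case it equals $\Hom_{\so(n-2)}(W(\nu),\DS(N)_{l+s})$. Thus the $V$-isotypic part of this spectral sequence has a single row, and
\[
\Hom_{\so(n)}(V,\mathbb H^i)=\hH^i_\nu(N).
\]

The other spectral sequence has $E_1^{s,i}=N_{l+s}\otimes H^i(Q,\mathcal O(s))$. Only two rows are nonzero. The row $i=0$ is the complex computing $H^*(\fn,N)_l$. Since $\omega_Q=\mathcal O(2-n)$, Serre duality identifies the row $i=n-2$ with
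\begin{equation}\label{row}
\cdots\to N_{l-n}\otimes R_2^*\to N_{l+1-n}\otimes R_1^*\to N_{l+2-n}\to0 .
\end{equation}
Its last term has total degree $0$, and its last map is the action of $\g_1=R_1^*$. As $\g_1$ generates $\fn$, the cokernel is $(N/\fn N)_{l+2-n}$. The long exact sequence of a two-row spectral sequence now gives (a).

If $\dim N<\infty$, then $N_{l+2-n-s}\cong N_{n-2-l+s}$. So the multiplicity of $V$ in the Euler characteristic of \eqref{row} is $\chi_{\nu'}(N)$. This gives (c).
\end{proof}

Put $p_\nu(N)=\dim\coker\bigl(\hH^0_\nu(N)\to C_\nu(N)\bigr)$. By Proposition~\ref{exact}(a),
\begin{equation}\label{count}
\dim H^0_\nu(N)=\chi_\nu(N)+\sum_{i\ge1}(-1)^{i-1}\dim\hH^i_\nu(N)+p_\nu(N).
\end{equation}

\section{Finite-dimensional quotients}

The modules $K(\lambda)$ are well studied \cite{SZ,Cou}. We derive directly the properties that we need.

\begin{lem}\label{cech}
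Let $\lambda=(l,V)$ with $l\in\Z$. There is an exact sequence
\[
0\to K(\lambda^\dagger)^*\to Y\to M(\lambda)\to K(\lambda)\to0
\]
with $\ch Y=[\lambda']\,\mathsf U$ and $\DS(Y)=0$.
\end{lem}

\begin{proof}
Consider the flag supervariety of the parabolic subalgebra $\fl\oplus\fn$, for the simply connected supergroup of $\g$. Its reduced space is $\mathbb P^1$. It is covered by the big cell $U_0=\C^{1|n}$ and by $U_\infty=\sigma U_0$. Since $l\in\Z$, there is a homogeneous bundle $\mathcal T$ with $\Gamma(U_0,\mathcal T)=T(\lambda^\dagger)$. Put $Y=\Gamma(U_\infty,\mathcal T)$. This is $T(\lambda^\dagger)$ twisted by $\sigma$, which gives $\ch Y$. The \v Cech differential is a $\g$-map
\[
Y\to\Gamma(U_0\cap U_\infty,\mathcal T)/\Gamma(U_0,\mathcal T).
\]
Its kernel and cokernel are the cohomology groups of $\mathcal T$, so they are finite-dimensional. The invariant pairing $\operatorname{Res}_{t=0}\int d^n\theta$ identifies its target with $T(\lambda)^*=M(\lambda)$.

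The element $f$ acts injectively on generalized Verma modules. Hence $M(\lambda)$ has no nonzero finite-dimensional submodule. For the same reason $e$ acts surjectively on $Y$, so $Y$ has no nonzero finite-dimensional quotient. It follows that the cokernel is $K(\lambda)$. It also follows that the kernel is the maximal finite-dimensional submodule of $Y$, which is $K(\lambda^\dagger)^*$.

Finally, $\sigma$ carries $x$ to $\pm D_u$, and $M(\lambda^\dagger)$ is free over $\C[D_u]/(D_u^2)$. So $\DS(Y)=0$.
\end{proof}

\begin{lem}\label{dsK}
For dominant $\lambda$, the map $\DS(M(\lambda))\to\DS(K(\lambda))$ is surjective. If $\lambda$ is large, it is bijective and $\ch K(\lambda)=P_\lambda\mathsf U$. If $\lambda$ is small, then $\DS(K(\lambda))=W(\lambda)$, in degree $0$.
\end{lem}

\begin{proof}
If $\lambda$ is large, then $K(\lambda^\dagger)=0$, and everything follows from Lemma~\ref{cech}.

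Let $\lambda$ be small and $K=K(\lambda)$. We first show that $\DS(K)_s=0$ for every integer $s<0$. Suppose that this space has an irreducible constituent $W'$. Its highest weight $(\omega_1,\dots,\omega_{m-1})$ is integral, because $\len V<m$. Let $i-1$ be the number of indices $a$ with $|\omega_a|>|s|$. Let $\nu$ have degree $i-1-|s|$ and highest weight
\[
(|\omega_1|-1,\dots,|\omega_{i-1}|-1,\ |s|,\ |\omega_i|,\dots,|\omega_{m-1}|).
\]
For even $n$, change the sign of the last coordinate if necessary. Then $W(\nu)=W'$ and $j(\nu)=s$, so $\hH^0_\nu(K)\ne0$. But $\nu$ is not dominant. Hence $H^0_\nu(K)=0$ by (F2). Also $\nu\ne\lambda'$, so $C_\nu(K)=0$ by \eqref{coinv}. This contradicts Proposition~\ref{exact}(a).

The same argument applies to $\lambda^\dagger$, so $\DS(K(\lambda^\dagger)^*)$ lies in degrees $\le0$. Let $Z$ be the image of $Y$ in $M(\lambda)$. Then $\DS(Z)_s\cong\DS(K(\lambda^\dagger)^*)_{s+1}=0$ for $s\ge0$. Therefore $\DS(M(\lambda))_s\to\DS(K)_s$ is bijective for $s\ge0$. Now apply Lemma~\ref{verma} with $j(\lambda)=0$.
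\end{proof}

\section{Proof of Theorem \ref{A}: first part}\label{s:main}

Let $\nu=\lambda_0^\dagger$ and $N=M(\lambda_1)\otimes\dots\otimes M(\lambda_r)$. Then $I=\dim H^0_\nu(N)$ by (F1), and $\chi_\nu(N)=g$ by Proposition~\ref{exact}(b). Lemma~\ref{verma} and the K\"unneth formula give
\[
\dim\hH^i_\nu(N)=c\binom r{d-i}.
\]
Since $\sum_{i\ge1}(-1)^{i-1}\binom r{d-i}=\binom{r-1}{d-1}$, formula \eqref{count} becomes
\[
I=g+c\binom{r-1}{d-1}+p,\qquad p:=p_\nu(N).
\]
It remains to compute $p$. The other three terms are symmetric in $\lambda_0,\dots,\lambda_r$, so $p$ is symmetric too.

Put $K=K(\lambda_1)\otimes\dots\otimes K(\lambda_r)$ and $X=K(\lambda_0)\otimes K$. By \eqref{frob}, $C_\nu(N)^*$ is the space of invariant linear forms on $M(\lambda_0)\otimes N$. The degrees of $M(\lambda_0)$ are bounded above and those of $N^*$ are bounded below. So every $\g$-map $M(\lambda_0)\to N^*$ has finite-dimensional image and factors through $K(\lambda_0)$. The same holds for each argument. Thus every invariant form factors through $X$, and
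\[
C_\nu(N)=C_\nu(K),\qquad \dim C_\nu(K)=\dim (X^*)^\g .
\]
In particular $p=0$ unless all $\lambda_i$ are dominant.

Assume from now on that they are dominant. By Lemma~\ref{dsK} the map $\hH^0_\nu(N)\to\hH^0_\nu(K)$ is onto, so
\begin{equation}\label{pK}
p=p_\nu(K).
\end{equation}
We shall see in Lemma~\ref{smallchar} that $\ch K(\lambda)=P_\lambda\mathsf U$ also for small $\lambda$. So the formula to be proved is
\begin{equation}\label{goal}
2p=\delta-\langle\mathsf U^{-2}\ch X\rangle .
\end{equation}

Suppose that $b\ge1$. By symmetry we may assume that $\lambda_0$ is large. Then $\nu$ is not dominant, so $H^0_\nu(K)=0$. By Lemma~\ref{dsK},
\[
\dim\hH^i_\nu(K)=c\binom{b-1}{d-i},\qquad\text{so}\qquad\widehat\chi_\nu(K)=\delta .
\]
If $c\ne0$, then $d\ge b$, since each large atypical weight has $j\ge1$. Hence $\hH^i_\nu(K)=0$ for $i\le0$. In particular $p=\dim(X^*)^\g$ is the number of independent invariant forms on $X$.

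Formula \eqref{count} for $K$ now reads $p=\delta-\chi_\nu(K)$. By Proposition~\ref{exact}(c), this also equals $\chi_{\nu'}(K)$. Adding the two expressions gives
\[
2p=\delta-\bigl\langle([\lambda_0]-[\lambda_0'])\,\mathsf U^{-1}\ch K\bigr\rangle ,
\]
which is \eqref{goal}. It remains to find the characters of the small modules and to treat the case $b=0$.

\section{Proof of Theorem \ref{A}: small weights}\label{s:small}

Call finite-dimensional modules $Y,Y'$ \emph{stably isomorphic} if they become isomorphic after adding projective summands. This holds whenever some $\g$-map $Y\to Y'$ induces an isomorphism on $\DS$. Indeed, embed $Y$ in an injective module $L$. The cokernel of $Y\hookrightarrow Y'\oplus L$ has $\DS=0$. It is projective by (F5), so the embedding splits.

We have $\DS(\V)=E'$, and hence $\DS(\V^{\otimes s})=E'^{\otimes s}$.

\begin{lem}\label{embed}
For small $\lambda$ there is a $\g$-map $\phi_\lambda\colon K(\lambda)\to\V^{\otimes s}$, for some $s$, such that $\DS(\phi_\lambda)$ is an isomorphism onto an $O(E')$-submodule $\wW(\lambda)\subset E'^{\otimes s}$.
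\end{lem}

\begin{proof}
Let $\pi$ be the Young diagram of $\wW(\lambda)$. It has $l$ rows and $s=l+|\mu|$ boxes. We use Weyl's construction \cite[\S19.5]{FH}. Since $\len V<n/2$, we may realize $V$ as the space of traceless tensors in $y_\mu E^{\otimes|\mu|}$, where $y_\mu$ is a Young symmetrizer. By Pieri's rule, $\Lambda^lE'\otimes y_\mu E'^{\otimes|\mu|}$ contains the Schur module $\mathbb S_\pi E'$. Its traceless part is a copy $\wW$ of $\wW(\lambda)$, and $\wW\subset\Lambda^lE'\otimes V$.

Let $z_\pi$ be the central idempotent of type $\pi$ in the group algebra of the symmetric group $\mathfrak S_s$. It acts on $\V^{\otimes s}$ with the sign rule, and it is the identity on $\wW$. For $v\in V$ put $\phi_\lambda(v)=z_\pi(\epsilon_+^{\otimes l}\otimes v)$.

Each term of $S_w(\epsilon_+^{\otimes l}\otimes v)$ contains $l+1$ copies of the odd vector $\epsilon_+$. So it transforms by the sign character of a subgroup $\mathfrak S_{l+1}$. Since $\pi$ has only $l$ rows, $z_\pi$ kills such a term. Thus $\fn\phi_\lambda(V)=0$, and $\phi_\lambda$ extends to a $\g$-map on $K(\lambda)$.

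For $\omega=\sum w_1\otimes\dots\otimes w_l\otimes v\in\wW$ put $\bar\omega=\sum D_{w_1}\cdots D_{w_l}v\in K(\lambda)$. For $w,w'\in E'$ we have $A_{uw}w'=-(w,w')u$. So each term of $x\bar\omega$ in \eqref{CE} involves a contraction of $\omega$, and $x\bar\omega=0$.

Similarly, when we expand $\phi_\lambda(\bar\omega)$, the terms in which some $D_{w_i}$ acts on a vector of $E'$ involve a contraction and vanish. In the remaining terms each $D_{w_i}$ replaces one $\epsilon_+$ by $w_i$. Hence $\phi_\lambda(\bar\omega)=\pm l!\,z_\pi\omega=\pm l!\,\omega$. So the image of $\DS(\phi_\lambda)$ contains $\wW$. By Lemma~\ref{dsK}, $\dim\DS(K(\lambda))=\dim\wW$, which finishes the proof.
\end{proof}

\begin{lem}\label{stable}
Let $\lambda_i$ and $\nu_\alpha$ be small weights with $\bigotimes_i\wW(\lambda_i)\cong\bigoplus_\alpha\wW(\nu_\alpha)$. Then $\bigotimes_iK(\lambda_i)$ is stably isomorphic to $\bigoplus_\alpha K(\nu_\alpha)^*$.
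\end{lem}

\begin{proof}
Identify $\V$ with $\V^*$, and consider the compositions
\[
\bigotimes_iK(\lambda_i)\xrightarrow{\ \otimes\phi_{\lambda_i}\ }\V^{\otimes s}\xrightarrow{\ \beta\ }\bigoplus_\alpha\V^{\otimes s_\alpha}\xrightarrow{\ \oplus\phi_{\nu_\alpha}^*\ }\bigoplus_\alpha K(\nu_\alpha)^* .
\]
Here $\beta$ is any linear combination of maps built from permutations, contractions and insertions of the invariant form. By the first fundamental theorem of invariant theory, every $O(E')$-map $E'^{\otimes s}\to\bigoplus E'^{\otimes s_\alpha}$ has the form $\DS(\beta)$. Modules over $O(E')$ are semisimple and self-dual. So by Lemma~\ref{embed} we can choose $\beta$ such that the composition induces an isomorphism on $\DS$.
\end{proof}

\begin{lem}\label{smallchar}
Let $\lambda$ be small and $K=K(\lambda)$. Then $K\cong K^*$, $p_\nu(K)=0$ for every $\nu$, and $\ch K=P_\lambda\mathsf U$.
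\end{lem}

\begin{proof}
By Lemma~\ref{stable}, $K$ and $K^*$ are stably isomorphic. Both are indecomposable and not projective, so $K\cong K^*$ by the Krull--Schmidt theorem. By \eqref{coinv}, $K^\fn\cong(K/\fn K)^*$ is irreducible over $\fl$. So $\dim H^0_\nu(K)$ is $1$ for $\nu=\lambda$ and $0$ otherwise.

Again by \eqref{coinv}, $C_\nu(K)=0$ unless $\nu=\lambda'$, and $\dim C_{\lambda'}(K)=1$. We have $W(\lambda')=W(\lambda)$. Thus $\hH^0_{\lambda'}(K)=\operatorname{End}_{\so(n-2)}W(\lambda)$ has dimension $1$ if $\lambda'\neq\lambda$, and $2$ if $\lambda'=\lambda$. In both cases this exceeds $\dim H^0_{\lambda'}(K)$. By exactness, $\hH^0_{\lambda'}(K)\to C_{\lambda'}(K)$ is nonzero, and hence onto.

Therefore $p_\nu(K)=0$ and $H^i_\nu(K)=\hH^i_\nu(K)$ for all $\nu$ and all $i\ge1$. Proposition~\ref{exact}(b) and Lemma~\ref{dsK} now give the character \eqref{P}.
\end{proof}

For a finite-dimensional module $Y$ put
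\[
\tau(Y)=2p_{\one^\dagger}(Y)+\langle\mathsf U^{-2}\ch Y\rangle .
\]
This function is additive on direct sums.

\begin{lem}\label{proj}
If $Y$ is projective, then $\tau(Y)=0$.
\end{lem}

\begin{proof}
Since $\DS(Y)=0$, formula \eqref{frob} gives $p_{\one^\dagger}(Y)=\dim C_{\one^\dagger}(Y)=\dim(Y^*)^\g$. We compute the Euler characteristic of the relative cohomology $H^*(\g,\fl;Y^*)$ in two ways.

First, the Hochschild--Serre spectral sequence of the reductive subalgebra $\g_{\bar0}\supset\fl$ has
\[
E_2=H^*(\g,\g_{\bar0};Y^*)\otimes H^*(\mathfrak{sl}_2,\C h).
\]
The module $Y^*$ is injective, so the first factor is $(Y^*)^\g$, in degree $0$. The second factor is $\C$ in degrees $0$ and $2$. So the Euler characteristic is $2\dim(Y^*)^\g$.

Second, filter the relative cochains $\Hom_\fl(\Lambda\g_-\otimes\Lambda\fn,Y^*)$ by the $h$-degree of the argument in $\Lambda\g_-$. The resulting spectral sequence has
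\[
E_1=\Hom_\fl\bigl(H_*(\g_-),H^*(\fn,Y^*)\bigr).
\]
As in the proof of Proposition~\ref{exact}, $H_i(\g_-)$ is $R_i^*\cong R_i$, in degree $-i$. By Proposition~\ref{exact}(a), $H^*(\fn,Y^*)$ is finite-dimensional, and hence so is $E_1$. So the Euler characteristic is $\sum_i(-1)^i\chi_{(-i,R_i)}(Y^*)$.

In this sum we may replace $Y^*$ by $Y$, since $(Y^*)_s\cong(Y_s)^*$ and all $R_i$ are self-dual. By Proposition~\ref{exact}(b),(c) and \eqref{Uinv}, the sum equals
\[
-\sum_i(-1)^i\chi_{(n-2+i,R_i)}(Y)=-\langle\mathsf U^{-2}\ch Y\rangle.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Let $b=0$. By \eqref{pK}, $p$ does not change if we append the weight $\one$ to the list $\lambda_0,\dots,\lambda_r$. By the symmetry of $p$ we may move $\one$ to the first place. This gives $p=p_{\one^\dagger}(X)$. So \eqref{goal} says that $\tau(X)=\delta$.

Write $\bigotimes_i\wW(\lambda_i)=\bigoplus_\alpha\wW(\nu_\alpha)$. By Lemmas~\ref{stable}, \ref{smallchar} and \ref{proj},
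\[
\tau(X)=\sum_\alpha\tau(K(\nu_\alpha))=\sum_\alpha\langle\mathsf U^{-2}\ch K(\nu_\alpha)\rangle .
\]
The top degree of a small module $K(\nu)$ is at most $n-2$, with equality only for $\nu=\one^\dagger$. So a summand is $1$ if $\wW(\nu_\alpha)=\det$, and $0$ otherwise. Hence $\tau(X)=\delta$.
\end{proof}

\section{Proof of Theorem \ref{B}}

We need the classical Rankin--Cohen recursion, cf.\ \cite{KP}.

\begin{lem}\label{RC}
Let $L\ge1$. Consider the following system in the unknowns $c_{a,b}$, where $a+b=L$:
\begin{equation}\label{rec}
(z_2-a)c_{a,b+1}+(z_1-b)c_{a+1,b}=0\qquad(a+b=L-1).
\end{equation}
Put $z_0=L-1-z_1-z_2$. If $(z_0,z_1,z_2)\notin\N^3$, the solutions are the multiples of $\gamma=(\gamma_{a,b})\ne0$. Otherwise $\gamma=0$, and $\partial\gamma/\partial z_1$, $\partial\gamma/\partial z_2$ form a basis of solutions.
\end{lem}

\begin{proof}
The vector $\gamma$ is a solution for all $z_1,z_2$. Its entries are, up to sign, the maximal minors of the bidiagonal matrix of \eqref{rec}. They all vanish exactly when $z_1,z_2\in\N$ and $z_1+z_2<L$. In that case, differentiating \eqref{rec} shows that the two derivatives are solutions. They are nonzero, with disjoint supports $\{a\le z_2\}$ and $\{b\le z_1\}$. At most one of the coefficients $z_1-b$ vanishes, so the solution space has dimension at most $2$.
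\end{proof}

Choose an orthonormal basis of $E$, and identify $U(\g_-)$ with the algebra generated by the operators $D_i$, so that $f=\partial_t$. Let $v_1,v_2$ generate $M(l_1,\C)$ and $M(l_2,\C)$. Under (F1), an element $J\in U(\g_-)^{\otimes2}$ of order $k$ is an invariant operator if and only if it is $\so(n)$-invariant and $S_iJ(v_1\otimes v_2)=0$ for all $i$.

The elements $\Omega_s$ and $\Theta_s$ form a basis of $(\Lambda E\otimes\Lambda E)^{\so(n)}$. A reflection in $O(n)$ fixes $\Omega_s$ and changes the sign of $\Theta_s$. So the space of solutions splits as $\mathcal I^+\oplus\mathcal I^-$, where the two summands consist of combinations of the $\partial^{(a,b)}\Omega_s$ and of the $\partial^{(a,b)}\Theta_s$, respectively. This gives the stated restrictions on $k$.

Let $v$ generate $M(l,\C)$, and let $D_A$ be a product of $s$ distinct $D$'s other than $D_i$. By \eqref{rel},
\begin{equation}\label{Si}
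S_if^aD_Av=-af^{a-1}D_iD_Av,\qquad S_if^aD_iD_Av=(l-s-a)f^aD_Av .
\end{equation}
Below we omit the vector $v_1\otimes v_2$, and terms with a negative index are zero.

\smallskip\noindent\emph{The space $\mathcal I^+$.}
Write $J=\sum c_{a,b}\,\partial^{(a,b)}\Omega_{\kappa-a-b}$, summed over $\kappa-n\le a+b\le\kappa$. Let $\Pi$ be a product of $s$ distinct factors $D_j'D_j''$ with $j\ne i$. By \eqref{Si},
\begin{align*}
S_i\partial^{(a,b)}\Pi&=-\partial^{(a-1,b)}D_i'\Pi-\partial^{(a,b-1)}D_i''\Pi,\\
S_i\partial^{(a,b)}D_i'D_i''\Pi&=(l_1-s-a)\partial^{(a,b)}D_i''\Pi-(l_2-s-b)\partial^{(a,b)}D_i'\Pi .
\end{align*}
So $J$ is invariant if and only if
\[
c_{a+1,b}=(z_2-a)c_{a,b},\qquad c_{a,b+1}=-(z_1-b)c_{a,b}\qquad(\kappa-n\le a+b<\kappa).
\]
Here $z_0+z_1+z_2=\kappa-n-1$. If $\kappa\le n$, this sum is negative, and the solutions are $c_{a,b}=c_{0,0}\gamma_{a,b}$.

If $\kappa>n$, a solution is determined by the layer $a+b=L:=\kappa-n$. The two formulas for the next layer agree exactly when \eqref{rec} holds. That layer then satisfies \eqref{rec} with $L+1$ in place of $L$, and so on. Now apply Lemma~\ref{RC}.

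\smallskip\noindent\emph{The space $\mathcal I^-$.}
Write $J=\sum c_{a,b,s}\,\partial^{(a,b)}\Theta_s$ with $a+b=\kappa-n$. Let $\Pi$ be a product containing one of $D_j',D_j''$ for each $j\ne i$, with $s$ factors of the first kind. Then $D_i'\Pi$ and $D_i''\Pi$ occur in $\Theta_{s+1}$ and $\Theta_s$ with the same sign. By \eqref{Si},
\begin{align*}
S_i\partial^{(a,b)}D_i'\Pi&=(l_1-s-a)\partial^{(a,b)}\Pi+\partial^{(a,b-1)}D_i'D_i''\Pi,\\
S_i\partial^{(a,b)}D_i''\Pi&=\bigl(l_2-(n-1-s)-b\bigr)\partial^{(a,b)}\Pi-\partial^{(a-1,b)}D_i'D_i''\Pi .
\end{align*}
The terms with $D_i'D_i''\Pi$ cancel if and only if $c_{a,b+1,s+1}=c_{a+1,b,s}$. This means that $c_{a,b,s}=c_{a+s,b+n-s}$ for some array $(c_{a,b})_{a+b=\kappa}$. The terms with $\Pi$ then cancel if and only if this array satisfies \eqref{rec} with $L=\kappa$. Here $z_0+z_1+z_2=\kappa-1$, so Lemma~\ref{RC} finishes the proof.\qed

\section{Two variants}\label{s:var}

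\subsection{The case $n=2$}
Now a weight is a pair $(l,\mu)\in\C^2$, where $\mu$ is a character of $\so(2)$ and $E$ has characters $\pm1$. Call the weight large if $l\in\Z_{>0}$, and small if $l=\mu=0$. These are the dominant weights.

\begin{thm}
Theorem~\ref{A} holds for $n=2$ with the following changes. We take $d=\sum_il_i$, we let $c$ be the number of signs $\varepsilon$ such that $l_i=\varepsilon\mu_i$ for all $i$, and we put $p=0$ when $b=0$.
\end{thm}

\begin{proof}
The quadric $Q$ consists of two points, which give two functors $\DS_\varepsilon$. The proof of Lemma~\ref{verma} applies with $\fu=0$. It shows that $\DS_\varepsilon M(l,\mu)$ is $\C$ in degrees $l$ and $l-1$ if $l=\varepsilon\mu$, and is zero otherwise.

In Proposition~\ref{exact}, take $\hH^i_{(l,\mu)}(N)=\bigoplus_{\varepsilon:\,l=\varepsilon\mu}\DS_\varepsilon(N)_{l+i}$. This is the $\mu$-component of the cohomology of $\Gamma(Q,\mathcal C)$. The two-row spectral sequence is replaced by the short exact sequence of complexes induced by
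\[
0\to R_s\to H^0(Q,\mathcal O(s))\to R_{-s}^*\to0 .
\]
Its quotient complex is again \eqref{row}, so the proposition holds.

Lemma~\ref{cech} is unchanged. It gives Lemma~\ref{dsK} for large weights, and for $K(\one)=\C$ that lemma is obvious. Section~\ref{s:main} now applies as written. If $b=0$, the order is $0$ and $I=g=1$.
\end{proof}

In particular the dimension can jump, so the count in \cite{BLLS} of two brackets in each positive order holds only for nonresonant weights. For example, there are four bilinear operators of order $1$ on functions.

\subsection{The family $D(2,1;\alpha)$}
Let $n=4$ and $a\in\C\setminus\{\pm1\}$. In \eqref{rel} replace $A_{vw}$ by $(1+a*)A_{vw}$, where $*$ is the Hodge operator on $\so(4)$. This gives the algebra $\g(a)=D(2,1;\alpha)$, with $\alpha=(1+a)/(1-a)$. It is the subalgebra $\mathfrak h(a)\subset\mathfrak k(1|4)$ of \cite{BLLS}. Let $I_a$ be the corresponding dimension, so that $I_0$ is given by Theorem~\ref{A}.

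\begin{thm}
Let $a\ne0,\pm1$, let $r\ge1$, and let $\lambda_i=(l_i,\C)$ for all $i$. Then $I_a=g$ if some $l_i$ equals $1$, and $I_a=I_0$ otherwise.
\end{thm}

\begin{proof}
Facts (F1) and (F5) hold for $\g(a)$, whose odd elements of square zero do not depend on $a$. Formula \eqref{a} holds with $H$ replaced by $H+aG$, where $G$ is a generator of $\so(E')$ with eigenvalues $\pm1$. The eigenvalues of $(H+aG,G)$ on $H_*(\fu,\C)=\Lambda\fu$ are $(0,0)$, $(1\pm a,\pm1)$ and $(2,0)$, in homological degrees $0$, $1$ and $2$. Their first entries are distinct.

So the proofs of Lemma~\ref{verma} and Proposition~\ref{exact} apply to the weights $(l,\C)$. The atypical values are $l=0,\,1\pm a,\,2$, and in each case $j=aw$, where $w$ is the eigenvalue of $G$. If $c\ne0$, then $\sum w_i=0$, and so $d=0$. Thus $I_a=g+p$. This also holds for $a=0$, where all atypical densities have $j=0$. When $\DS(N)=0$ the complex $\mathcal C$ is acyclic, so Proposition~\ref{exact} holds for every $\nu$, with $\hH=0$. Hence Lemma~\ref{proj} holds for $\g(a)$. Lemma~\ref{cech} is unchanged.

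Write $K(l)=K(l,\C)$, with generator $v$. It is zero unless $l\in\N$. In $K(1)$ we have $D_1D_2D_3v=0$, because $K(1)_{-2}\cong K(1)_2=0$. But $S_4D_1D_2D_3v=\pm afv$ and $efv=v$. So $K(1)=0$, and $p=0$ if some $l_i=1$.

We have $K(0)=\C$. By Lemma~\ref{cech}, the characters of $K(l)$ for $l\ge2$ are the same as for $a=0$. In particular $\dim K(2)=17$, so $K(2)$ is the adjoint module. Both $\DS(\C)$ and $\DS(\g(a))=\C G$ lie in degree $0$. So the last step in the proof of Lemma~\ref{dsK} applies, with $l=0,2$ small and $l\ge3$ large.

Suppose that all $l_i\in\N\setminus\{1\}$. If $b\ge1$, then $c=0$: the atypical large weights have one and the same nonzero $w$, and the small ones have $w=0$. For $a=0$ we also have $c=0$, since the large densities are typical. By \eqref{goal}, $p$ is the same as for $a=0$.

If $b=0$, then $X=\g(a)^{\otimes s}$ for some $s$, and $p=p_{\one^\dagger}(X)$ as in Section~\ref{s:small}. The nondegenerate invariant form $\g(a)^{\otimes2}\to\C$ induces an isomorphism on $\DS$. So $X$ is stably isomorphic to $\C$ for even $s$ and to $\g(a)$ for odd $s$. Both modules have $p_{\one^\dagger}=0$: the first because $H^1(\fn,\C)$ lies in degree $-1$, and the second because it has no invariant linear form. Thus $\tau(X)$ is $0$ for even $s$ and $1$ for odd $s$. This is the value of $\delta$ for $a=0$.
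\end{proof}

Together with Theorem~\ref{B}, this gives the number of GRC brackets and their resonant weights, in all orders, for every simple member of the family.

\end{document}
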